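\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\title{The Dirichlet problem for the constant mean curvature equation over unbounded domains in Sol$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Jenkins--Serrin theorem for graphs of constant mean curvature $H>0$ in Sol$_3$ over finitely connected domains, bounded or not, with finite data on finitely many arcs. It needs no subsolution, no reflected arcs and no restriction on the number or the size of the ends. The solutions are classified by their flux at infinity. Examples show that neither finiteness assumption can be removed.
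\end{abstract}

\section{Introduction}

The theorem of Jenkins and Serrin \cite{JS} decides, by comparing lengths in inscribed polygons, which bounded plane domains carry a minimal graph with values $+\infty$ on sides $A_i$, $-\infty$ on sides $B_i$ and continuous values on convex arcs $C_i$. Spruck \cite{S} found the corresponding inequalities for constant mean curvature $H>0$. He assumed that the arcs $B_i$ can be reflected outwards and that the enlarged domain carries a bounded subsolution.

These results have been carried to many other spaces. For $H>0$, bounded domains in $\hh\times\rr$ are treated in \cite{HRS}. Ideal domains, first studied for $H=0$ by Collin and Rosenberg \cite{CR}, are treated in \cite{FM}, and in \cite{DP} for $\mathbb E(-1,\tau)$. Eichmair and Metzger \cite{EM} removed Spruck's two assumptions for Scherk-type graphs over bounded domains in Riemannian products. Del Prete, Manzano and Nelli \cite{DMN} settled the minimal case over bounded domains in all Killing submersions.

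We work in Sol$_3=\hh\times_y\rr$, that is, $\{(x,y,t):y>0\}$ with the metric
$$\frac{dx^2+dy^2}{y^2}+y^2dt^2.$$
Here the minimal case is due to Nguyen \cite{N}. For $H>0$, Klaser and Menezes \cite{KM} proved a Jenkins--Serrin theorem for bounded, simply connected domains. They require a bounded subsolution and exterior arcs $B_i^*$ that replace Spruck's reflections. Our aim is to remove these four hypotheses.

Let us describe the setting; precise definitions are in Section \ref{s-adm}. Fix $H>0$. A domain $\Omega\subset\hh$ is admissible if its boundary is a locally finite union of arcs $A_i$, $B_i$, $C_i$, whose Euclidean curvatures are $2H/y$, $-2H/y$ and at least $2H/y$. Let $\cA,\cB,\cC$ be the unions of these three families. The Dirichlet problem asks for a graph of mean curvature $H$ with values $+\infty$ on $\cA$, $-\infty$ on $\cB$ and $f$ on $\cC$, where $f$ is continuous and possibly unbounded.

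An admissible polygon $\cP\subset\Omega$ is bounded by arcs of curvature $\pm2H/y$ that join points of a fixed discrete set. For bounded $\Omega$ this is the set of vertices of $\Omega$. Let $\ell$, $\alpha$, $\beta$ be the Euclidean lengths of $\partial\cP$, $\partial\cP\cap\cA$, $\partial\cP\cap\cB$, let $\mathcal I(\cP)=\int_\cP y^{-1}dx\,dy$, and set
$$\delta^+(\cP)=\ell-2\alpha+2H\mathcal I(\cP),\qquad \delta^-(\cP)=\ell-2\beta-2H\mathcal I(\cP).$$
Our condition is that, for both signs,
\begin{equation}\tag{JS}
\delta^\pm(\cP)\ge0\ \text{ for all }\cP,\qquad \inf\{\delta^\pm(\cP):z\in\partial\cP\}>0\ \text{ for each }z\in\Omega\cup\cC.
\end{equation}

\begin{theorem}\label{t-main}
Let $\Omega$ be a finitely connected admissible domain, bounded or not, whose family $\{C_i\}$ is finite or empty. Let $f$ be continuous on $\cC$. Then the Dirichlet problem has a solution if and only if {\rm(JS)} holds.
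\end{theorem}

A bounded domain has finitely many admissible polygons. There (JS) says that $2\alpha<\ell+2H\mathcal I(\cP)$ and $2\beta<\ell-2H\mathcal I(\cP)$, except that for $\cC=\emptyset$ and $\cP=\Omega$ it says $\alpha=\beta+2H\mathcal I(\Omega)$. These are the inequalities of \cite{KM}. In the unbounded case $\Omega$ may have infinitely many ends, and it may contain a Euclidean sector (Section \ref{s-ex}).

Solutions need not be unique, and the next result describes all of them. The flux at infinity of a solution is the collection of its fluxes across the cross-cuts of $\Omega$ that avoid a fixed bounded set.

\begin{theorem}\label{t-class}
In the setting of Theorem \ref{t-main}, two solutions with the same flux at infinity coincide, up to an additive constant if $\cC=\emptyset$. The fluxes at infinity that occur are those of the strict flows of Definition \ref{d-flow}. In particular they form a convex set that does not depend on $f$.
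\end{theorem}

With infinitely many arcs $C_i$, condition (JS) still has an exact meaning.

\begin{theorem}\label{t-const}
For a finitely connected admissible domain the following are equivalent:
\begin{enumerate}
\item[(i)] {\rm(JS)} holds;
\item[(ii)] the Dirichlet problem has a solution for some continuous data;
\item[(iii)] for every continuous $f$ and every finite set of indices $I_0$ there are constants $c_i$, with $c_i=0$ for $i\in I_0$, such that the problem with data $f+c_i$ on $C_i$ has a solution.
\end{enumerate}
\end{theorem}

One would like Theorem \ref{t-main} to hold for all admissible domains. It does not.

\begin{theorem}\label{t-sharp}
For every $H>0$ there are admissible domains $\Omega_1$ and $\Omega_2$ satisfying {\rm(JS)} such that:
\begin{enumerate}
\item[(i)] $\Omega_1$ is simply connected and the problem with $f=0$ has no solution;
\item[(ii)] $\Omega_2$ has no arcs $C_i$ and the problem has no solution.
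\end{enumerate}
\end{theorem}

By Theorem \ref{t-const}, solvability in $\Omega_1$ depends on $f$. So in this generality no condition on the domain alone can decide the problem for given data.

We first turn (JS) into a vector field by a continuous max-flow min-cut argument, in the spirit of Strang \cite{St}. Convex duality \cite{ET} then gives approximate solutions with prescribed fluxes. Their limits are generalized solutions in the sense of Miranda, as used by Massari \cite{Mas} and Giusti \cite{G}. Prescribing fluxes to exclude divergence lines \cite{Maz1} on a domain with infinitely many sides is an idea of Mazet, Rodr\'iguez and Traizet \cite{MRT} for minimal graphs in $\rr^3$. The uniqueness proof owes its starting point to Collin and Krust \cite{CK} and Mazet \cite{Maz2}. The geometric fact behind both existence and uniqueness is that embedded curves of curvature $2H/y$ have bounded hyperbolic length.

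\section{Preliminaries}

Length $\ell$, curvature $\kappa$, area, $D$ and $\dv$ are Euclidean unless stated otherwise. \emph{Bounded} means relatively compact in $\hh$, and $J$ is the rotation by $\pi/2$. Put $a=y^{-2}$ and $h=2H/y$. In Euclidean terms the equation of \cite{KM} reads
\begin{equation}\label{eq}
\dv X_u=h,\qquad X_u=\frac{Du}{\sqrt{a^2+|Du|^2}}.
\end{equation}
A curve with $|\kappa|=h$ is a \emph{$2H/y$-curve}. The hyperbolic isometries $z\mapsto sz+x_0$ ($s>0$, $x_0\in\rr$) act transitively. They preserve these curves and the conditions $|X|\le1$, $\dv X=h$.

We use the following known results.
\begin{enumerate}
\item[(K1)] On a sufficiently small disc about any point, \eqref{eq} has a solution, $C^2$ up to the boundary, for any smooth boundary values \cite{DHL}. A locally bounded sequence of solutions subconverges in $C^2_{loc}$, by the gradient estimate of \cite{DLR}. See \cite{KM} for both statements in Sol$_3$.
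\item[(K2)] At a point at intrinsic distance at least $r\le1$ from its boundary, a stable two-sided surface of constant mean curvature in Sol$_3$ has second fundamental form of norm at most $C/r$ \cite{RST}.
\item[(K3)] If a plane set $E$ satisfies $\Per(E)\le\Per(F)+\Lambda|E\triangle F|$ for all compact perturbations $F$ in an open set, then $\partial E$ is a properly embedded $C^1$ curve there \cite[Part III]{Mag}.
\end{enumerate}

The curves in the next lemma are also described in \cite{KM}. Put $L=2\pi/H$.

\begin{lemma}\label{l-curves}
There are $c_0,R_0>0$, depending only on $H$, with the following properties.
\begin{enumerate}
\item[(i)] A $C^2$ curve of hyperbolic length $L$ with $\int|\kappa-h|\,ds<c_0$ crosses itself transversally. In particular, embedded $2H/y$-curves are arcs of hyperbolic length at most $L$.
\item[(ii)] Two points, possibly equal, are joined by finitely many embedded $2H/y$-arcs.
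\item[(iii)] If a domain carries a vector field with $|X|\le1$ and $\dv X=h$, each of its points is within hyperbolic distance $R_0$ of its boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\kappa=h$, the tangent angle $\theta$ increases at rate $2H$ with respect to hyperbolic arclength, and
$$y=y_*e^{-\cos\theta/2H},\qquad \frac{dx}{d\theta}=\frac{y\cos\theta}{2H}.$$
The odd function $x(\theta)-x(0)$ is positive at $\pi/2$ and negative at $\pi$. It vanishes at some $\theta_*\in(\pi/2,\pi)$, so the parameters $2\pi k\pm\theta_*$ give a transversal double point. Every interval of length $4\pi$ contains such a pair at distance at least $\pi-\theta_*$ from its ends. A curve starting at $(0,1)$ with $\int|\kappa-h|\,ds$ small is $C^1$-close to the exact curve with the same initial direction, so the double point persists.

(ii) Consider arcs from $p$ to $q$ along which $\theta$ increases from $\theta_0\in[0,2\pi)$ to $\theta_1\le\theta_0+4\pi$. Put $c=\cos\theta_0$ and $b=2H\log(y_q/y_p)$, so that $\cos\theta_1=c-b$. Finitely many arcs have $\sin\theta_0\sin\theta_1=0$. For the others, $(\theta_0,\theta_1)$ lies on one of finitely many analytic branches parametrized by $c$, and $c$ is a zero of
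$$G(c)=y_p\int_{\theta_0}^{\theta_1}e^{-\cos\theta/2H}\cos\theta\,d\theta-2H(x_q-x_p)e^{-c/2H}.$$
The function $e^{c/2H}G'=x_q-x_p+y_p\cot\theta_0-y_q\cot\theta_1$ is algebraic in $c$. By Rolle's theorem, $G$ has finitely many zeros unless $G'\equiv0$. In that case another differentiation gives $y_p\sin^3\theta_1\equiv y_q\sin^3\theta_0$, hence $1-(c-b)^2\equiv(y_q/y_p)^{2/3}(1-c^2)$. So $b=0$, $\theta_1-\theta_0$ is a positive multiple of $2\pi$, and $x_q=x_p$. Then $G<0$.

(iii) For $\lambda=e^{2/H}$, the integral of $h$ over $[0,\lambda]\times[1,\lambda]$ is $4\lambda$, which exceeds the perimeter. So the domain contains no image of this rectangle under $z\mapsto sz+x_0$.
\end{proof}

\section{Admissible domains}\label{s-adm}

\begin{definition}
A domain $\Omega\subset\hh$ is \emph{admissible} if $\partial\Omega$ is the disjoint union of a locally finite family of bounded open $C^2$ arcs of finite length, the \emph{sides}, and of their endpoints, the \emph{vertices}. We require that $\Omega$ lie on just one side of each arc. Each side is labelled $A_i$, $B_i$ or $C_i$ and satisfies, respectively, $\kappa=h$, $\kappa=-h$ or $\kappa\ge h$ for the inner normal.
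\end{definition}

Boundary values are limits at the points of the sides; nothing is prescribed at the vertices or at infinity. We write $\Omega'=\Omega\cup\cA\cup\cB\cup\cC$, and $\nu$ denotes the outer normal. A \emph{chord} is an embedded open $2H/y$-arc in $\Omega$ whose endpoints are vertices.

Fix bounded Jordan domains $D_n$ that exhaust $\hh$, with $\overline D_n\subset D_{n+1}$. We ask that $\partial D_n$ consist of finitely many arcs with $\kappa=h$ for the inner normal, and meet $\partial\Omega$ in a finite set. To obtain one, take a large circle that avoids the vertices and is transversal to the sides, and replace it by a chain of short arcs. If $\Omega$ is bounded we take $\overline\Omega\subset D_1$. Let $V$ be the locally finite set formed by the vertices of $\Omega$, the points of $\partial D_n\cap\partial\Omega$ and the corners of the $D_n$ in $\Omega$.

\begin{definition}
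An \emph{edge} is an embedded open $2H/y$-arc, contained in $\Omega\setminus V$ or in $\partial\Omega\setminus V$, with endpoints in $V$. An \emph{admissible polygon} is a bounded domain $\cP\subset\Omega$ whose boundary consists of finitely many disjoint edges and their endpoints, with $\cP$ on just one side of each edge.
\end{definition}

By Lemma \ref{l-curves}, a bounded set meets only finitely many chords and edges. Proposition \ref{p-flow} will show that (JS) does not depend on the choice of the $D_n$.

The \emph{holes} of $\Omega$ are the bounded components of $\hh\setminus\Omega$, and $\Omega$ is \emph{finitely connected} if there are finitely many. In that case the union $\widehat\Omega$ of $\Omega$ and its holes is a simply connected domain. Whenever Lemma \ref{l-curves}(iii) applies, $\widehat\Omega\ne\hh$.

Given a finite set of indices $I_0$, we then fix a \emph{core} $\Omega_0$. This is a component of $\widehat\Omega\cap D_m$, with $m$ so large that $\Omega_0$ contains the holes and a one-sided neighborhood of each $C_i$, $i\in I_0$, and that $\overline\Omega_0$ meets $\partial\widehat\Omega$. If $\{C_i\}$ is finite, we take all its indices in $I_0$. The components of $\Omega\setminus\overline\Omega_0$ are simply connected.

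An \emph{outer cut} is a simple piecewise $C^1$ open arc of finite length in $\Omega\setminus\overline\Omega_0$ with endpoints on $\partial\Omega$. It divides $\widehat\Omega$ in two. The part that misses $\Omega_0$ lies in $\Omega$ and is adjacent to no $C_i$ with $i\in I_0$.

\section{Flux formula}

A \emph{field} is an $X\in L^\infty(\Omega;\rr^2)$ with $|X|\le1$ and $\dv X=h$ as distributions. By \cite{A}, a bounded vector field with locally bounded divergence has a normal trace $X\cdot\nu$ on the sides and on cooriented $C^1$ arcs in $\Omega$. The trace is bounded by the essential supremum of $|X|$ near the arc, and the divergence theorem holds against bounded $BV$ functions. In particular traces of fields are weak* continuous. Vertices and corners can be ignored in the divergence theorem, since a point has cutoff functions with gradient arbitrarily small in $L^1$.

The \emph{flux} across $\gamma$ is $F_X(\gamma)=\int_\gamma X\cdot\nu$. Its restriction to outer cuts is the \emph{flux at infinity} of $X$, or of $u$ if $X=X_u$.

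\begin{definition}\label{d-flow}
A \emph{flow} is a field with $X\cdot\nu=1$ on $\cA$ and $X\cdot\nu=-1$ on $\cB$. It is \emph{strict} if $|F_X(\gamma)|<\ell(\gamma)$ for every $C^1$ arc $\gamma$ of finite length contained in $\Omega$ or in $\cC$.
\end{definition}

Let $X$ be a field, and let $v\in BV_{loc}(\Omega')$ and $g:\partial\Omega\to\rr$ be bounded. For Lipschitz $\eta$ with compact support in $\Omega'$ put
$$\mu_X(v,g)(\eta)=\int_\Omega\eta|Dv|+\int_\Omega v\dv(\eta X)+\int_{\partial\Omega}\eta\,\big(|g-v|-g\,X\cdot\nu\big).$$
By the divergence theorem, $\mu_X(v,g)$ is the nonnegative measure
\begin{equation}\label{mu}
|Dv|-X\cdot Dv\ \text{ in }\Omega,\qquad \big(|g-v|-(g-v)X\cdot\nu\big)\,ds\ \text{ on }\partial\Omega.
\end{equation}
For uniformly bounded $v$ and $g$, local bounds on $\mu_X(v,g)$ give local $BV$ bounds on $v$. For $\eta\ge0$, $\mu_X(v,g)(\eta)$ is lower semicontinuous under bounded a.e.\ convergence of $v,g$ and weak* convergence of $X$. Indeed, its two terms with absolute values make up the variation in $\Omega'$ of an extension of $v$ with outer trace $g$.

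The quantities $\delta^\pm(E)$ make sense for all bounded $E\subset\Omega$ of finite perimeter. If $X$ is a flow, then
\begin{equation}\label{flux}
\delta^+(E)=\int_{\partial^*E\setminus\cA}(1+X\cdot\nu_E),\qquad\delta^-(E)=\int_{\partial^*E\setminus\cB}(1-X\cdot\nu_E).
\end{equation}
These are the total masses of $\mu_X(\chi_E,\chi_\cA)$ and $\mu_X(1-\chi_E,1-\chi_\cB)$.

\begin{lemma}\label{l-min}
Let $g$ be equal to $0$ or $1$ on each side, with $g=0$ on $\cB$. Suppose that $E\subset\Omega$ minimizes
$$\mathcal F_g(E)=\Per(E;\Omega)+\int_{\partial\Omega}|g-\chi_E|+\int_Eh$$
under compact perturbations in an open set $U\subset\hh$ free of vertices. Then $\partial E\cap\Omega\cap U$ consists of $2H/y$-arcs and is properly embedded in $U$; in particular it does not reach the sides in $U$. The pieces of sides in $U$ on which $\chi_E\ne g$ are $2H/y$-arcs.

If $\mu_X(\chi_E,g)=0$ for some field $X$, this holds away from the vertices, and $\partial E$ is a disjoint union of chords, sides and vertices.
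\end{lemma}

\begin{proof}
In $\Omega$, (K3) and the first variation show that $\partial E$ has curvature $-h$ for the inner normal of $E$.

Near a side with $g=0$, the set $E$ minimizes $\Per(E)+\int_Eh$ among subsets of $\Omega$. The divergence theorem for a $C^1$ unit extension of $\nu$ gives locally $\Per(F\cap\Omega)\le\Per(F)+\Lambda|F\setminus\Omega|$. So (K3) applies to $E$ as a plane set. Near a point of contact, write $\partial E$ and the side as graphs, with difference $d\ge0$. Since the side has $\kappa\ge-h$, we have $d''\le C(d+|d'|)$ where $d>0$. Also $d=d'=0$ on the contact set. Hopf's lemma gives $d\equiv0$. Inward variations now give $\kappa\le-h$, hence $\kappa=-h$.

Near a side with $g=1$, the same argument applies to $\Omega\setminus E$. Its free boundary has curvature $h$, and the side has $\kappa\ge h$.

Finally, $\mathcal F_g$ and the mass of $\mu_X(\cdot,g)\ge0$ change by the same amount under compact perturbations. So $\mu_X(\chi_E,g)=0$ implies minimality. By Lemma \ref{l-curves}(i), each component of $\partial E\cap\Omega$ is then an arc of finite length, and its ends must be vertices.
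\end{proof}

\begin{proposition}\label{p-flow}
An admissible domain satisfies {\rm(JS)} if and only if it carries a strict flow.
\end{proposition}

\begin{proof}
If $X$ is a strict flow, \eqref{flux} gives $\delta^\pm(\cP)\ge\sum(\ell(e)-|F_X(e)|)$, summed over the edges of $\cP$ in $\Omega\cup\cC$. A point lies in the closure of finitely many edges, so (JS) follows.

Now assume (JS). Let $U$ be a closed disc centered at a point of $\Omega\cup\cC$. Take it so small that the doubled disc $2U$ lies in $\Omega$, or meets $\partial\Omega$ only in an arc $C_i$ through its center. Let $\rho:\hh\to[0,1]$ be smooth and supported in $U$. For $0\le\lambda\le1/2$ put $\delta_\lambda^\pm(E)=\delta^\pm(E)-\lambda\int_{\partial^*E}\rho$.

\smallskip
\emph{Claim 1: If $\delta^\pm_\lambda(E)\ge0$ for all bounded $E\subset\Omega$, there is a flow with $|X|\le1-\lambda\rho$.}

Let $v\in C_c^\infty(\hh)$. Apply the hypothesis to $\{v>t\}\cap\Omega$ and $\{v<-t\}\cap\Omega$, and integrate over $t>0$. This gives
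$$\int_\cA v-\int_\cB v-\int_\Omega hv\le\int_\Omega(1-\lambda\rho)|Dv|+\int_\cC(1-\lambda\rho)|v|.$$
By the Hahn--Banach theorem, the left side equals $\int_\Omega X\cdot Dv-\int_\cC mv$ for some $X$ and $m$ with $|X|,|m|\le1-\lambda\rho$. This identity says that $X$ is a flow.

\smallskip
\emph{Claim 2: The hypothesis of Claim 1 holds for $\lambda=0$.}

Regard $\Omega\cap D_n$ as a finite union of admissible domains whose sides on $\partial D_n$ are of type $C$. Up to additive constants, $\delta^+(E)$ is $\mathcal F_g(E)$ with $g=\chi_\cA$, and $\delta^-(E)$ is $\mathcal F_g$ of the complement with $g=1-\chi_\cB$. By compactness and semicontinuity, both attain their minima among subsets of $\Omega\cap D_n$. By Lemma \ref{l-min}, a minimizer is a finite union of admissible polygons with no edge in common. So the minima are nonnegative.

\smallskip
\emph{Claim 3: The hypothesis of Claim 1 holds for some $\lambda>0$.}

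Fix a flow $X$, given by Claims 1 and 2. Suppose the claim fails for $\delta^+$; the case of $\delta^-$ is the same after passing to complements in $\mu_X$. Then there are $\lambda_k\to0$, $n_k\to\infty$ and minimizers $E_k$ of $\delta^+_{\lambda_k}$ in $\Omega\cap D_{n_k}$ with negative value. By Claim 2, $\partial^*E_k$ meets $U$. Comparison with $E_k\setminus2U$ bounds $\Per(E_k;U)$, so $\delta^+(E_k)\to0$.

A subsequence therefore converges locally to a set $E$ with $\mu_X(\chi_E,\chi_\cA)=0$. By Lemma \ref{l-min}, $\partial E$ is a union of closed edges. The usual density estimates hold uniformly in $k$ at points of $\partial^*E_k\cap U$: for $E_k$ by removing small discs, and for its complement by adding them when $2U\subset\Omega$. Hence $\partial E$ contains a point $z\in2U$, and $z\in\Omega\cup\cC$.

Let $K$ be a closed disc containing $2U$, any side that meets $U$, and all points within hyperbolic distance $L$ of $U$. By Lemma \ref{l-min}, applied outside $U$, and Lemma \ref{l-curves}(i), each point of $\partial E_k\setminus K$ lies on a closed edge contained in $\partial E_k$. Let $K'\supset K$ be a bounded open disc containing all closed edges that meet $K$. Finitely many edges meet $K'$, so there are finitely many possibilities for $E_k\cap(K'\setminus K)$. Along a subsequence, $E_k=E$ in $K'\setminus K$.

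Two edges with a common subarc coincide. Therefore $E_k'=(E\cap K')\cup(E_k\setminus K)$ is a finite union of admissible polygons with no edge in common. The measure $\mu_X(\chi_{E'_k},\chi_\cA)$ vanishes in $K'$ and agrees with that of $E_k$ outside $K$. So $\delta^+(E_k')\le\delta^+(E_k)\to0$. One of these polygons has $z$ on its boundary, contradicting (JS).

\smallskip
To finish, choose functions $\rho_j$ whose positivity sets cover $\Omega\cup\cC$, and let $X_j$ be the flows given by Claims 1 and 3. Then $\sum_{j\ge1}2^{-j}X_j$ is a strict flow.
\end{proof}

\section{Some local barriers}

For $s<t$ let $T_{s,t}:[-\infty,\infty]\to[0,1]$ be $0$ below $s$, $1$ above $t$ and affine in between. If $u$ solves \eqref{eq} in $\Omega$, then $|Du|-X_u\cdot Du\le a$. Testing \eqref{eq} with $T_{s,t}(u)$ times cutoff functions shows that $T_{s,t}(u)\in W^{1,1}_{loc}(\Omega')$. So $u$ has a trace on the sides, with values in $[-\infty,\infty]$.

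\begin{lemma}\label{l-dg}
Let $B_{2r}$ be a disc whose closure lies in $\hh$ and contains no vertex. Suppose that $w<+\infty$ a.e.\ in $\Omega\cap B_{2r}$, and that for some field $X$ and all large $s<t$
$$\mu_X(T_{s,t}(w),0)\le(t-s)^{-1}a\,\chi_{\{s\le w\le t\}}\,dx\,dy\quad\text{in }B_{2r}.$$
Then $w$ is essentially bounded above in $\Omega\cap B_r$. The symmetric statement, with $g=1$ and very negative $s<t$, gives a lower bound.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Let $t_k=t_0+1-2^{-k}$, $r_k=r+2^{-k}r$ and $m_k=|\{w\ge t_k\}\cap B_{r_k}|$. Let $\eta$ be a cutoff between the radii $r_{k+1}$ and $r_k$. By hypothesis $\eta T_{t_k,t_{k+1}}(w)$, extended by zero outside $\Omega$, has total variation at most $C2^km_k$. The Sobolev inequality gives $m_{k+1}\le C4^km_k^2$. If $t_0$ is large then $m_0$ is small, and so $m_k\to0$.
\end{proof}

\begin{lemma}\label{l-bar}
Let $u$ solve \eqref{eq} in $\Omega$, let $\gamma$ be an open subarc of a side, and let $t\in\rr$.
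\begin{enumerate}
\item[(i)] If $X_u\cdot\nu=-1$ a.e.\ on $\gamma\cap\{u>t\}$, then $\limsup u\le t$ at each point of $\gamma$.
\item[(ii)] If $\gamma\subset\cA\cup\cC$ and $X_u\cdot\nu=1$ a.e.\ on $\gamma\cap\{u<t\}$, then $\liminf u\ge t$ at each point of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z_0\in\gamma$. By \eqref{mu} and Lemma \ref{l-dg}, $u<M$ in a small disc $B_r(z_0)$. Let $d$ be the distance to $\gamma$. Since $\kappa\ge-h$, we have $\Delta d\le h+Cd$. Following Serrin \cite{Se}, put
$$v=t+b|z-z_0|^2+\Lambda^{-1}\log(1+kd),\qquad p=\frac k{\Lambda(1+kd)},\qquad\Phi=\sqrt{a^2+|Dv|^2},$$
where $br^2>|M-t|$ and $\Lambda\ge1$. We have $\Phi^3\dv X_v=\Phi^2\Delta v-D^2v(Dv,Dv)-aDa\cdot Dv$. Moreover $D^2d(Dd,\cdot)=0$, $|\Phi-p|\le C$ and $pd\le1$. Hence, where $p\ge1$,
$$\Phi^3(\dv X_v-h)\le(C-\Lambda a^2)p^2,$$
with $C$ independent of $\Lambda$ and $k$. Fix $\Lambda$ so that the right side is negative.

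Let $R=\Omega\cap B_r(z_0)\cap\{d<k^{-1/2}\}$. For large $k$ we have $p\ge1$ in $R$ and $v>M$ on $\partial R\cap\Omega$. Testing with $(u-v)^+$ gives
$$\int_R(X_u-X_v)\cdot D(u-v)^+\le\int_{\gamma\cap\partial R}(u-v)^+(X_u-X_v)\cdot\nu\le0.$$
The integrand on the left is positive where $D(u-v)^+\ne0$. So $u\le v$ in $R$, and $v(z_0)=t$.

(ii) Apply the same argument to $-u$, with $-h$ in place of $h$. Now $\kappa\ge h$ gives $\Delta d\le-h+Cd$.
\end{proof}

\begin{lemma}\label{l-nec}
If $u$ solves the Dirichlet problem, then $X_u$ is a strict flow. Let $v$ be another solution with the same data, and put $w=u-v$, $Y=X_u-X_v$. If $T$ is bounded, nondecreasing and Lipschitz with $T(0)=0$, and $0\le\zeta\in C_c^\infty(\hh)$, then
\begin{equation}\label{green}
\int_\Omega\zeta\,T'(w)\,Y\cdot Dw=-\int_\Omega T(w)\,Y\cdot D\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Near $\cA$ we have $\mu_{X_u}(T_{k,2k}(u),1)\le k^{-1}a\,dx\,dy$. Letting $k\to\infty$ gives $\mu_{X_u}(0,1)=0$ there, that is, $X_u\cdot\nu=1$. The case of $\cB$ is symmetric. If $X_u\cdot\nu\equiv\pm1$ on a subarc of $\cC$, Lemma \ref{l-bar} would give $u\to\pm\infty$ there. Since $|X_u|<1$ in $\Omega$, the flow is strict.

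For \eqref{green}, cut off first near the vertices, and then in the layer $\varepsilon<d<2\varepsilon$ along the sides. The second error is at most $C\varepsilon^{-1}\int|T(w)||Y|$ over the layer. Near $\cC$ it tends to zero because $w\to0$. Near $\cA$, the trace condition and $|X_u+Dd|^2\le2+2X_u\cdot Dd$ show that $X_u+Dd\to0$ in mean on the layer. The same holds for $X_v$, so $Y\to0$ in mean. The case of $\cB$ is symmetric.
\end{proof}

\section{Convergence theorem and the divergence set}

For $|X|\le1$ put
$$\Gamma(p,X)=\sqrt{a^2+|p|^2}-X\cdot p-a\sqrt{1-|X|^2}.$$
This function is nonnegative and convex in each variable. It vanishes exactly when $X=p/\sqrt{a^2+|p|^2}$.

\begin{proposition}\label{p-conv}
Let fields $X_n$ converge weak* to a flow $X$. Let $v_n\in C^\infty(\Omega)$ have all $T_{s,t}(v_n)$ in $W^{1,1}_{loc}(\Omega')$, and let $\varphi_n=f+c_{i,n}$ on $C_i$, with constants $c_{i,n}$. Suppose that
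\begin{equation}\label{gap}
\Gamma(Dv_n,X_n)\to0\ \text{in }L^1_{loc}(\Omega'),\qquad|\varphi_n-v_n|-(\varphi_n-v_n)X_n\cdot\nu\to0\ \text{in }L^1_{loc}(\cC).
\end{equation}
Then along a subsequence $c_{i,n}\to c_i$ and $v_n\to u$ a.e., with limits in $[-\infty,\infty]$. Let $\varphi$ be $+\infty$ on $\cA$, $-\infty$ on $\cB$ and $f+c_i$ on $C_i$, and let $P^\pm=\{u=\pm\infty\}$. Up to null sets:
\begin{enumerate}
\item[(i)] $P^\pm$ is an open set bounded by disjoint chords, sides and vertices. For its outer normal, $X\cdot\nu=\mp1$ on its chords and on those of its sides where $\varphi\ne\pm\infty$. On a side with $\varphi=\pm\infty$ that does not bound $P^\pm$, we have $X\cdot\nu=\pm1$.
\item[(ii)] Outside the closures of $P^+$ and $P^-$, the function $u$ solves \eqref{eq} and $X=X_u$.
\item[(iii)] If $P^+=P^-=\emptyset$, then $u$ has boundary values $\varphi$.
\end{enumerate}
\end{proposition}

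\begin{proof}
Extend $\varphi_n$ by $+\infty$ on $\cA$ and $-\infty$ on $\cB$, and let $T=T_{s,t}$. In $\Omega$, the density of $\mu_{X_n}(T(v_n),T(\varphi_n))$ is at most $T'(v_n)(a+\Gamma(Dv_n,X_n))$. On $\cC$ it is at most $(t-s)^{-1}$ times the second expression in \eqref{gap}. On $\cA$ and $\cB$ it is at most $1-X_n\cdot\nu$ and $1+X_n\cdot\nu$, which tend to zero in $L^1_{loc}$. Compactness in $BV$ and a diagonal argument give the subsequence. By semicontinuity,
\begin{equation}\label{star}
\mu_X(T_{s,t}(u),T_{s,t}(\varphi))\le(t-s)^{-1}a\,\chi_{\{s\le u\le t\}}\,dx\,dy.
\end{equation}

(i) Take $(s,t)=(k,2k)$ and $(-2k,-k)$, and let $k\to\infty$. We obtain
$$\mu_X(\chi_{P^+},\chi_{\{\varphi=+\infty\}})=0,\qquad\mu_X(1-\chi_{P^-},\chi_{\{\varphi>-\infty\}})=0.$$
Now apply Lemma \ref{l-min} and \eqref{mu}.

(ii) By Lemma \ref{l-dg}, a point of this region has a small disc $U$ about it on which $|u|\le M-1$ for some $M$. Let $\tilde v_n=S(v_n)$, where $S$ is smooth and bounded, $0\le S'\le1$, and $S$ is the identity on $[-M,M]$. By convexity,
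$$\Gamma(D\tilde v_n,X_n)\le\Gamma(Dv_n,X_n)+a\chi_{\{|v_n|>M\}}\to0\quad\text{in }L^1(U).$$
By (K1) there are solutions $u_n$ in $U$ with boundary values $\tilde v_n$. They are uniformly bounded by the maximum principle, so they subconverge to a solution $u_\infty$.

For a field $Z$, the integral $\int_UZ\cdot D(\tilde v_n-u_n)=-\int_Uh(\tilde v_n-u_n)$ does not depend on $Z$. Taking $Z=X_n$ and $Z=X_{u_n}$ gives
$$\int_U\Gamma(D\tilde v_n,X_n)=\int_U\Gamma(Du_n,X_n)+\int_U\Gamma(D\tilde v_n,X_{u_n}).$$
So both terms on the right tend to zero. By convexity in $X$, the first gives $X=X_{u_\infty}$. On compact subsets of $U$ we have $\Gamma(p,X_{u_n})\ge c\min(|p-Du_n|,|p-Du_n|^2)$. Hence the second gives $D\tilde v_n\to Du_\infty$ in $L^1_{loc}$, and $u-u_\infty$ is constant.

(iii) The right side of \eqref{star} has no mass on $\partial\Omega$. Thus $X\cdot\nu=-1$ a.e.\ where $u>\varphi$, and $X\cdot\nu=1$ a.e.\ where $u<\varphi$. Apply Lemma \ref{l-bar} on small arcs.
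\end{proof}

\section{Existence theorems}

\begin{proposition}\label{p-exist}
Let $\Omega$ be finitely connected and let $X^0$ be a strict flow. Let $f$ be continuous on $\cC$, and let $I_0$ be a finite set of indices, nonempty if $\cC\neq\emptyset$. Then there are constants $c_i$, zero for $i\in I_0$, and a solution $u$ with data $f+c_i$ on $C_i$. Moreover $X_u$ and $X^0$ have the same flux across every outer cut with no endpoint in $\cC$.
\end{proposition}

\begin{proof}
Exhaust $\cC$ by compact sets $K_n$, and let $U_n=\Omega\cap D_n$. On $L^1(U_n;\rr^2)\times L^1(K_n)$ consider the continuous convex functional
$$\Psi(p,q)=\int_{U_n}\big(\sqrt{a^2+|p|^2}-X^0\cdot p\big)+\int_{K_n}\big(|f+q|-(f+q)X^0\cdot\nu\big)\ge0.$$
Let $\mathcal M$ be the subspace of pairs $(Dv,c-v)$, where $v\in C_c^\infty(\hh)$ and $c$ is constant on each $C_i$ and zero for $i\in I_0$. By the Hahn--Banach theorem, there is a functional $\xi(p,q)=\int Y_n\cdot p+\int m_nq$ that vanishes on $\mathcal M$ and satisfies $\inf(\Psi-\xi)=\inf_{\mathcal M}\Psi$.

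Extend $Y_n$ and $m_n$ by zero. The vanishing on $\mathcal M$ says that $\dv Y_n=0$ in $\Omega$, that $Y_n\cdot\nu=m_n$ on $\partial\Omega$, and that $F_{Y_n}(C_i)=0$ for $i\notin I_0$. Since $\Psi-\xi$ is bounded below, $X_n=X^0+Y_n$ satisfies $|X_n|\le1$. So $X_n$ is a flow. Pointwise minimization gives
$$(\Psi-\xi)(p,q)-\inf(\Psi-\xi)=\int_{U_n}\Gamma(p,X_n)+\int_{K_n}\big(|f+q|-(f+q)X_n\cdot\nu\big).$$
Choose an element of $\mathcal M$ at which this is less than $1/n$. We obtain $v_n$ and $c_{i,n}$ satisfying \eqref{gap}. If $\cC=\emptyset$, subtract from $v_n$ a median of its values on a fixed disc in $\Omega$.

Pass to a weak* limit $X=X^0+Y$ and apply Proposition \ref{p-conv}. Each $Y_n$ has bounded support. Let $\gamma$ be an outer cut with no endpoint in $\cC$. The divergence theorem on the part of $\Omega$ cut off by $\gamma$ gives $F_{Y_n}(\gamma)=0$, and hence $F_Y(\gamma)=0$.

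\smallskip
\emph{Claim: $P^+=P^-=\emptyset$.}

Let $e\subset\partial P^+$ be a chord, or a side $C_i$ with $i\in I_0$. For the outer normal of $P^+$, strictness gives
\begin{equation}\label{neg}
F_Y(e)=-\ell(e)-F_{X^0}(e)<0.
\end{equation}
So no chord of $\partial P^+$ is an outer cut. All of them meet $\overline\Omega_0$, and there are only finitely many arcs $e$ as above. The flux of $Y_n$ across every other side is zero. The divergence theorem on $P^+$ therefore gives $\sum_eF_{Y_n}(e)=0$, and in the limit $\sum_eF_Y(e)=0$. By \eqref{neg} there are no such arcs.

Thus $P^+$ is $\emptyset$ or $\Omega$. The second case is excluded by $I_0\ne\emptyset$, or by the normalization if $\cC=\emptyset$. The same argument, with the opposite sign in \eqref{neg}, applies to $P^-$.

\smallskip
If some $c_i$ were infinite, then $i\notin I_0$, and Proposition \ref{p-conv}(i) would give $\ell(C_i)=|F_X(C_i)|=|F_{X^0}(C_i)|$. This contradicts strictness. Parts (ii) and (iii) of that proposition finish the proof.
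\end{proof}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-const}]
If there is a solution for some data, (JS) follows from Lemma \ref{l-nec} and Proposition \ref{p-flow}. If (JS) holds, Propositions \ref{p-flow} and \ref{p-exist} give (iii) of Theorem \ref{t-const}, which implies (ii). Theorem \ref{t-main} is the case in which $I_0$ contains all the indices.
\end{proof}

\section{Uniqueness theorem}

Let $d_h\le R_0$ be the hyperbolic distance to $\partial\Omega$. For a solution $u$ put $\omega_u=(1+y^4|Du|^2)^{-1/2}$, so that $N_u=(X_u,\omega_u)$ is a unit vector of $\rr^3$. The first lemma says that the graph cannot stay nearly vertical along a long level curve.

\begin{lemma}\label{l-level}
There is $c>0$ such that every path of hyperbolic length $L+1$ along a regular level curve of $u$ satisfies
$$\int\frac{\omega_u}{y\,d_h}\,ds\ge c.$$
The path does not reverse direction, but it may go around a closed level curve several times.
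\end{lemma}

\begin{proof}
Write $\omega=\omega_u$. The normal component $y\omega$ of the Killing field $\partial_t$ is a positive Jacobi function on the graph $\Sigma$, so $\Sigma$ is stable. By (K2), $\Sigma$ has bounded geometry at scale $d_h$. The Harnack inequality and the interior gradient estimate for the Jacobi equation give $|\nabla^\Sigma\log(y\omega)|\le C/d_h$. Since $|\nabla^\Sigma\log y|\le1$, also $|\nabla^\Sigma\omega|\le C\omega/d_h$.

Let $n=Du/|Du|$. The lifts of $Jn$ and $n$ to $\Sigma$ have lengths $1/y$ and $1/(y\omega)$. Hence
$$|\partial_{Jn}\omega|\le\frac{C\omega}{y\,d_h},\qquad|\partial_n\omega|\le\frac C{y\,d_h}.$$
Suppose that $\omega>1/2$ somewhere on the initial part of length $L$. By the first estimate, $\omega$ stays bounded below for a further hyperbolic length $\min(d_h/2,1)$, and the lemma follows.

Otherwise we use $h=|X_u|\dv n+\partial_n|X_u|$ and $|X_u|=\sqrt{1-\omega^2}$. The second estimate gives $|\dv n-h|\le C\omega/(yd_h)$ on the initial part. The level curve has curvature $\dv n$ and no transversal double point, so Lemma \ref{l-curves}(i) concludes the proof.
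\end{proof}

Now let $u,v$ be solutions as in Theorem \ref{t-class} with the same flux at infinity. Put $w=u-v$, $Y=X_u-X_v$ and $q=|N_u-N_v|$. A direct computation gives
\begin{equation}\label{mono}
Y\cdot Dw=\tfrac12a\,(\omega_u^{-1}+\omega_v^{-1})\,q^2\ge aq^2\ge a|Y|^2.
\end{equation}
In each component of $\Omega\setminus\overline\Omega_0$ we can write $Y=JD\psi$. Since $Y$ has no flux across outer cuts, $\psi$ can be normalized to vanish on $\partial\Omega$. Extended by zero, it is locally Lipschitz in $\hh\setminus\overline\Omega_0$, with $|D\psi|\le q\le2$; we set $q=0$ outside $\Omega$.

Let $R_1=L+2+2R_0$, and let $K$ be the closed hyperbolic $R_1$-neighborhood of $\Omega_0$. Outside $K$ we have $|\psi|\le Cyd_h\le CR_0y$.

\begin{lemma}\label{l-key}
Let $S\subset\Omega\setminus K$ be a Borel set, and let $S'$ be its hyperbolic $R_1$-neighborhood. For $\varepsilon\ge0$,
$$\int_{S\cap\{|\psi|>\varepsilon\}}|\psi||Dw|\le C\,|S'|^{1/2}\Big(\int_{S'\cap\{|\psi|>\varepsilon/4\}}aq^2\Big)^{1/2},$$
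where $C$ depends only on $H$.
\end{lemma}

\begin{proof}
It suffices to treat $\varepsilon>0$ and, by symmetry, to estimate the integral of $|\psi||Du|$. From $(N_u-N_v)\cdot N_u\ge0$ we get $Y\cdot X_u\ge-\omega_uq$. Together with $|Y|\le q$, this gives $Y\cdot n\ge-2\omega_uq$. The derivative of $\psi$ along a level curve of $u$ is $\pm Y\cdot n$, according to the direction.

Let $z\in S$ lie on a regular level, with $|\psi(z)|>\varepsilon$. Follow the level curve from $z$ in a direction in which $d|\psi|/ds\ge-2\omega_uq$. Stop after hyperbolic length $L+1$, or earlier if $|\psi|$ drops to $|\psi(z)|/2$. The path $\gamma_z$ so obtained does not reach $\partial\Omega$. If $|\psi|$ does drop, then $|\psi(z)|\le4\int_{\gamma_z}\omega_uq$. If not, Lemma \ref{l-level} applies. In both cases
$$|\psi(z)|\le C\int_{\gamma_z}\omega_uG\,ds,\qquad G=\Big(q+\frac{|\psi|}{y\,d_h}\Big)\chi_{\{|\psi|>\varepsilon/2\}}.$$

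Integrate over each regular level and use Fubini's theorem in hyperbolic arclength; $y$ changes by a bounded factor along $\gamma_z$. Then use Sard's theorem and the coarea formula. Let $S''$ be the closed $(L+1)$-neighborhood of $S$. Since $\omega_u|Du|\le y^{-2}$,
$$\int_{S\cap\{|\psi|>\varepsilon\}}|\psi||Du|\le C\int_{S''}y\,\omega_uG|Du|\le C\int_{S''}\frac Gy\le C|S'|^{1/2}\Big(\int_{S''}aG^2\Big)^{1/2}.$$

It remains to bound $G$, which we do by a pointwise Hardy inequality as in \cite{Ha}. Let $M$ be the maximal operator over hyperbolic discs of radius at most $2R_0$. It is bounded on $L^2(a\,dx\,dy)$. Put $\phi=(|\psi|-\varepsilon/4)^+$.

For $z\in S''\cap\Omega$, a nearest point of $\partial\Omega$ lies in an unbounded component of $\hh\setminus\Omega$. So every hyperbolic circle about $z$ with radius between $d_h$ and $2d_h$ contains a zero of $\phi$. Integrating along these circles, the mean of $\phi$ on the annulus they fill is at most $Cyd_hM|D\phi|(z)$. The Poincar\'e inequality on dyadic discs gives the same bound for the difference between this mean and $\phi(z)$. Since $|\psi|\le2\phi$ where $|\psi|>\varepsilon/2$, we get $G\le CM(q\chi_{S'\cap\{|\psi|>\varepsilon/4\}})$ a.e.\ in $S''$.
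\end{proof}

\begin{proof}[Proof of Theorem \ref{t-class}]
The description of the fluxes follows from Lemma \ref{l-nec} and Proposition \ref{p-exist}, and strict flows form a convex set. We prove uniqueness.

Let $\zeta\in C_c^\infty(\hh;[0,1])$ equal $1$ near $K$. For large $r$ let $\eta_r$ be a radial cutoff, equal to $1$ for $|z|\le r$ and $0$ for $|z|\ge2r$, with $|D\eta_r|\le1/r$. Put $\psi_\varepsilon=\operatorname{sign}(\psi)(|\psi|-\varepsilon)^+$. For $\varepsilon>0$ the function $(\eta_r-\zeta)\psi_\varepsilon$ has compact support in $\Omega$, so
\begin{equation}\label{outer}
\int_{\{|\psi|>\varepsilon\}}(\eta_r-\zeta)\,Y\cdot Dw=\int\psi_\varepsilon\,Dw\cdot JD\zeta-\int\psi_\varepsilon\,Dw\cdot JD\eta_r.
\end{equation}
By Lemma \ref{l-key}, $|\psi||Dw||D\zeta|$ is integrable. The function $\log|z|$ is $1$-Lipschitz for the hyperbolic metric. Hence the same lemma gives, with $\Lambda=2e^{R_1}$,
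\begin{equation}\label{ann}
\int|\psi_\varepsilon||Dw||D\eta_r|\le C\Big(\int_{\{r/\Lambda<|z|<\Lambda r,\ |\psi|>\varepsilon/4\}}aq^2\Big)^{1/2}.
\end{equation}

Let $E(r,\varepsilon)$ be $1$ plus the integral of $aq^2$ over $\{|z|<r,\ |\psi|>\varepsilon\}$. By \eqref{mono}, \eqref{outer} and \eqref{ann},
$$E(r,\varepsilon)\le C_1E(\Lambda r,\varepsilon/4)^{1/2},$$
with $C_1$ independent of $r$ and $\varepsilon$. Outside $K$, $|\psi|>\varepsilon$ forces $y>c\varepsilon$, so $E(r,\varepsilon)\le C(1+r/\varepsilon)$. Iterating $k$ times,
$$E(r,\varepsilon)\le C_1^2\,\big(C+C(4\Lambda)^kr/\varepsilon\big)^{2^{-k}}\longrightarrow C_1^2.$$
Thus $aq^2$ is integrable on $\{\psi\ne0\}$, and \eqref{ann} tends to zero as $r\to\infty$, uniformly in $\varepsilon$. Since $Y=0$ a.e.\ on $\{\psi=0\}$, \eqref{outer} yields
$$\int_\Omega(1-\zeta)\,Y\cdot Dw=\int\psi\,Dw\cdot JD\zeta.$$

Next apply \eqref{green}, with $T$ the truncation at $\pm k$. Approximating $\psi$ by $\psi_\varepsilon$, we may integrate its right side by parts, obtaining $-\int\psi\,T'(w)Dw\cdot JD\zeta$. Letting $k\to\infty$,
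$$\int_\Omega\zeta\,Y\cdot Dw=-\int\psi\,Dw\cdot JD\zeta.$$
The sum of the last two identities is $\int_\Omega Y\cdot Dw=0$. By \eqref{mono}, $w$ is constant. It is zero if $\cC\ne\emptyset$.
\end{proof}

\section{Construction of some admissible domains}\label{s-ex}

\subsection{Periodic strips}

We start from a model in the complex $\xi$-plane that is invariant under $\xi\mapsto\xi+4$. Take the bands $-4<\operatorname{Im}\xi<0$ and $\sqrt3<\operatorname{Im}\xi<\sqrt3+4$. Divide their boundary lines into segments of length $2$, at even real parts for the first band and at odd real parts for the second.

On each segment erect outwards an isosceles triangle, which we call a \emph{tooth}. The teeth on $[0,2]+4\mathbb Z$ and on $i\sqrt3+[-1,1]+4\mathbb Z$ are equilateral. All others have a right angle at the apex. The two bands with their teeth are disjoint domains $S_1,S_2$, whose closures meet exactly along the segments $\gamma_k$ from $4k$ to $4k+1+i\sqrt3$. Label the two lateral sides of each tooth $A$ and $B$, periodically, so that $\gamma_k$ is of type $A$ for $S_1$ and of type $B$ for $S_2$.

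Send the model to $\hh$ by $z=i+\varepsilon\xi$, and put $X^0=(0,2H\log y)$. Then $\dv X^0=h$. As $\varepsilon\to0$, in the coordinate $\xi$, $X^0$ tends to zero and the $2H/y$-curves tend to straight lines, smoothly on compact sets. Replace each lateral side by the short $2H/y$-arc with the same endpoints and the curvature required by its label.

Call a tooth with sides $A,B$ \emph{balanced} if, for the outer normal,
$$\ell(A)-F_{X^0}(A)=\ell(B)+F_{X^0}(B).$$
In the limit this says that the tooth is isosceles. By the intermediate value theorem, we can balance all teeth by periodic horizontal displacements of size $o(1)$ in $\xi$. First move the base vertex of each equilateral tooth that is not an endpoint of $\gamma_k$. Then move the apex of every other tooth. We keep the names $S_1,S_2,\gamma_k$ for the resulting admissible domains and sides.

\begin{proposition}\label{p-strip}
For small $\varepsilon$, each $S_j$ carries a periodic flow $X^*$ whose norm stays away from $1$ on compact subsets of $S_j$. Near each point of $\gamma_k$ it is continuous, and on $\gamma_k$ it equals the outer normal of $S_1$.
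\end{proposition}

\begin{proof}
Consider one tooth. Include $A$ in a foliation by nearly parallel $2H/y$-arcs of a disc of fixed large radius in $\xi$. Let $Z_A$ be its unit normal field with $Z_A=\nu$ on $A$. Define $Z_B$ in the same way, with $Z_B=-\nu$ on $B$. Both have divergence $h$.

Write $Z_A-X^0=JD\psi_A$ and $Z_B-X^0=JD\psi_B$, where each potential vanishes at the base vertex of its side. Balance means that $\psi_A=\psi_B$ at the apex. As $\varepsilon\to0$, after rescaling and up to a common sign $\sigma$, the potentials tend to the affine functions that measure length along the two sides from their base vertices.

So $A$, $B$, $\{\psi_A=0\}$ and $\{\psi_B=0\}$ bound a kite, which $\{\psi_A=\psi_B\}$ cuts into two halves. Different kites of $S_j$ meet only at base vertices, at nonzero angles. Take $Z_A$ in the half adjacent to $A$, $Z_B$ in the other half, and $X^0$ outside the kites. The potentials match across the interfaces, so this is a flow.

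It has norm $1$ in the kites, which we now correct. Let $\lambda_A,\lambda_B$ be smooth parameters of the two families of leaves, vanishing on $A$ and $B$ respectively and positive in the kite. Put $\chi=\sigma(\lambda_A\lambda_B)^2$ on each kite, and extend $\chi$ to a periodic Lipschitz function on $S_j$. Along a leaf of the first foliation, $\lambda_B$ decreases at a definite rate towards the apex. Hence, in the half adjacent to $A$,
$$|Z_A+sJD\chi|^2\le1-cs\,\lambda_A^2\lambda_B+Cs^2\lambda_A^2\lambda_B^2\qquad(s>0).$$
The other half is symmetric. Adding $sJD\chi$ to the flow, with $s$ small, gives $X^*$.
\end{proof}

By Proposition \ref{p-flow} and Theorem \ref{t-main}, the Dirichlet problem in $S_1$ is solvable. Adding a small divergence-free field along the middle of the band changes the flux of $X^*$ across the strip. By Theorem \ref{t-class}, the solutions modulo constants are parametrized by a nondegenerate interval.

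The construction also works with $z=ie^{\varepsilon\xi}$ and $X^0=(2Hx/y,0)$, the period now being a dilation. It gives a domain that satisfies (JS) and contains a Euclidean sector.

\subsection{Domains without solutions}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
We use the horizontal strips, of period $\tau=4\varepsilon$. Let $\Omega_1$ be $S_1$ with the sides $\gamma_k$ relabelled as arcs $C_k$. Let $\Omega_2=S_1\cup S_2\cup\bigcup_k\gamma_k$. Let $\Omega$ be either of these admissible domains. Then $X^*$ is a flow on $\Omega$.

\smallskip
\emph{Claim 1: $\Omega$ satisfies {\rm(JS)}.}

Given $z\in\gamma_k$, take a smooth embedded curve that leaves $z$ orthogonally into $S_1$, reaches the middle line of the band and follows it to infinity. In $\Omega_2$, continue it likewise through $S_2$. Let $Z$ be a bounded divergence-free field, supported in a thin tube about this curve and directed along its parallels, with $Z(z)=-X^*(z)$.

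Near $\gamma_k$ we have $Z\cdot X^*\le-|Z|/2$. In the rest of the tube, $|X^*|$ stays away from $1$. So for small $s>0$, $X^*+sZ$ is a flow whose norm stays away from $1$ near $z$. A countable convex combination of $X^*$ and such flows is strict, and Proposition \ref{p-flow} applies.

\smallskip
Suppose now that $u$ is a solution, with $f=0$ in the case of $\Omega_1$. Put $s_k=\int_{\gamma_k}(1-X_u\cdot\nu)$, for the outer normal of $S_1$. By Lemma \ref{l-nec}, $s_k>0$. The divergence theorem for $X^*-X_u$ on $S_1$, with cutoffs in $x$, gives $\sum_ks_k<\infty$.

The translate $u(\cdot+\tau)$ solves the same problem. Let $w=u(\cdot+\tau)-u$, $Y=X_u(\cdot+\tau)-X_u$ and $T=\arctan$. By \eqref{green} and \eqref{mono},
\begin{equation}\label{fin}
\int_\Omega T'(w)\,a|Y|^2<\infty.
\end{equation}
Write $w_k=w(\cdot+k\tau)$ and $Y_k=Y(\cdot+k\tau)$.

\smallskip
\emph{Claim 2: Let $\zeta=\zeta(x)$ be smooth, with $\zeta'$ compactly supported, and let $S_j\subset\Omega$. Then $\int_{S_j}T(w_k)Y_k\cdot D\zeta\to0$ as $k\to\pm\infty$.}

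It suffices to prove this along a subsequence of any given sequence. Let $X_u(\cdot+k\tau)\to X$ weak*. Since $s_k\to0$, both $X$ and $\widetilde X=X(\cdot+\tau)$ are flows of $S_j$ with its original labels. We have $X-X^*=JD\psi_0$, with $\psi_0$ constant on each of the two boundary curves. So $\widetilde X-X=JD\psi$, where $\psi=\psi_0(\cdot+\tau)-\psi_0$ vanishes on $\partial S_j$.

In particular, $X$ and $\widetilde X$ have the same flux across each chord of $S_j$. Call a chord \emph{saturated} if this flux is plus or minus its length. On a saturated chord the two normal traces agree, so $\psi=0$ there.

Let $U$ be a component of the complement in $S_j$ of the saturated chords. Subtract from $u(\cdot+k\tau)$ and from $u(\cdot+(k+1)\tau)$ their medians on a disc in $U$, and apply Proposition \ref{p-conv}. The chords that bound the sets $P^\pm$ are saturated. So both limits are finite solutions in $U$, with fields $X$ and $\widetilde X$.

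Along a subsequence, $w_k$ therefore tends a.e.\ in $U$ to $+\infty$, to $-\infty$, or to a difference of two such solutions. In the last case \eqref{fin} gives $X=\widetilde X$ in $U$, so the difference is constant. In every case $T(w_k)$ tends to a constant $t_U$ in $U$. By a diagonal argument, the integral in the claim tends to
$$\sum_Ut_U\int_UJD\psi\cdot D\zeta.$$
Each term is zero, because $\psi$ vanishes on $\partial U$. This proves the claim.

\smallskip
Apply \eqref{green} with cutoffs in $x$ whose two transition regions move to infinity by whole periods. By Claim 2, $\int_\Omega T'(w)Y\cdot Dw=0$. Hence $X_u$ is periodic, and all the $s_k$ are equal. This is impossible, since they are positive and summable.
\end{proof}

\end{document}
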